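\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
{\large \bf Capacity Scaling of a Parallel MIMO Relay Network\\ Beyond the Cut-Set Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper studies a Rayleigh fading network in which $K$ relays connect a transmitter with $M_s$ antennas to a receiver with $M_d$ antennas. The relays listen for a fraction $\alpha$ of the time and transmit for the rest. The known scaling law $\frac M2\log K$ concerns $M_s=M_d=M$ and $\alpha=\frac12$, where the cut-set bound is tight. When the second hop has fewer dimensions than the first, the cut-set bound leaves room for up to twice the rate of amplify and forward, because it lets the relays beamform with a gain of $K^2$. We prove that no scheme can use this gain. At fixed powers the capacity is
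$\min\{\alpha M_s,(1-\alpha)M_d\}\log K+O(\log\log K)$,
whereas the cut-set bound is
$\min\{\alpha M_s,2(1-\alpha)M_d\}\log K+O(1)$.
The capacity is also found, to the same accuracy, when the relay power vanishes at any rate. The converse holds for arbitrary channel matrices and arbitrary relay operations.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A large group of relays offers two array gains. On the uplink (from the transmitter to the relays), $K$ relays collect $K$ times the energy of one relay. On the downlink, $K$ relays that hold a common message can add their signals in phase, so that the received power grows as $K^2$. The classical analyses give both hops the same number of signal dimensions. The uplink is then the bottleneck, and the larger gain of the downlink is never needed.

That gain matters as soon as the receiver has fewer antennas than the transmitter, or the uplink is given more time or bandwidth. The question is whether relays that cannot decode the message can still profit from it. Amplify and Forward (AF) delivers a signal of power $K^2$, but it also delivers relay noise of power $K$. A nonlinear scheme might remove this noise. For example, the relays could send lattice points whose sum the receiver decodes and subtracts. This paper shows that no such scheme improves the scaling of the rate.

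\subsection{History}

The Gaussian parallel relay network was introduced by Schein and Gallager \cite{schein}. Gastpar and Vetterli \cite{gastpar} showed that AF meets the cut-set bound as $K\to\infty$. For Rayleigh fading with $M$ antennas at both ends and two phases of equal length, B\"olcskei, Nabar, Oyman and Paulraj \cite{bnop} proved that the capacity is $\frac M2\log K+O(1)$. Oveis Gharan, Bayesteh and Khandani \cite{obk}, whose work is our starting point, reduced the gap to $O(1/\log K)$ and allowed the relay power to vanish. The converse in these works is the uplink cut.

Hops of unequal bandwidth were considered by Kochman, Khina, Erez and Zamir \cite{kochman} and by Changiz Rezaei, Oveis Gharan and Khandani \cite{rezaei}, who gave new achievable schemes. The general approximations of capacity have a gap of order $K$ \cite{adt} or $\log K$ \cite{chern}. They do not determine the coefficient of $\log K$. Niesen and Diggavi \cite{niesen} obtained a constant gap for the symmetric single-antenna network with equal hops, by using the intermediate cuts.

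Converses stronger than the cut-set bound are known for Gaussian channels with one or two relays and digital links to the receiver \cite{wu,liu,egn,gunduz}. For those channels the improvement is a bounded number of bits.

\subsection{Contributions and Relation to Previous Works}

Let $a=\alpha M_s$ and $b=(1-\alpha)M_d$ be the numbers of dimensions per slot at the transmitter and at the receiver. For a fixed transmitter power $P$ and any relay power $P_r\le P$, we prove that the capacity is
\begin{equation}\label{eq:main}
C=\min\{a,b\}\log\Big(1+\frac{K^2P_r}{1+KP_r}\Big)+O(\log\log K).
\end{equation}
The new part is the converse for $a>b$. At fixed powers the cut-set bound then exceeds the capacity by a factor that tends to $\min\{a/b,2\}$. To our knowledge, the coefficient of $\log K$ was not known for any $a>b$. One consequence concerns the network of \cite{bnop,obk}: optimizing the time split raises the cut-set bound to $\frac{2M}3\log K$, but the capacity remains $\frac M2\log K$ to first order.

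The proof shows that any part of the relays' output that is strongly amplified at the receiver brings with it a matching amount of noise entropy. The difficulty is that the block length tends to infinity before $K$ does. The receiver thus sees a sum of $K$ arbitrary vectors whose dimension is far larger than $K$, and the usual central limit theorems do not apply. Lemma \ref{lem:clt} gives an entropy bound that does apply, once the summands have been conditioned on weak Gaussian measurements.

Several ingredients come from elsewhere. Conditioning on Gaussian measurements is Eldan's stochastic localization \cite{eldan}, in the form given in \cite{elalaoui}. It was used for central limit theorems in \cite{emz}. The comparison through test functions of bounded Hessian is Lindeberg's method in the Zolotarev metric. Its passage to entropy is in the spirit of \cite{bb,pw} and uses the regularization of \cite{ll}. The use of reverse hypercontractivity follows \cite{lhv,liu}, and the matrix inequality in Lemma \ref{lem:con} is the subadditivity of \cite{chen}. The simpler of our two upper bounds adapts the prediction argument of \cite{niesen}, and the achievable scheme is the matched filtering of \cite{bnop} applied across slots.

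Section II gives the model and Section III the scheme. Section IV proves the converse and the capacity formula, and Section V concludes.

\subsection{Notation}

Logarithms are natural unless a base is shown. For a matrix $A$, the symbols $|A|$, $\|A\|$ and $\|A\|_1$ denote the determinant, the Frobenius norm and the trace norm. We write $A\preccurlyeq B$ if $B-A$ is positive semidefinite. Functions of symmetric matrices act on the eigenvalues. Bold letters are used for the complex network, and plain letters for the real model of Section IV.

\section{System Model}

There are $K\ge3$ relays with $N\ge1$ antennas each, and no direct link. A block of $n$ slots has $n_1=\lfloor\alpha n\rfloor$ uplink slots followed by $n_2=n-n_1$ downlink slots, where $0<\alpha<1$. As in \cite{bnop,obk}, all relays follow this one schedule. In an uplink slot and in a downlink slot, respectively,
\begin{equation}
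\mathbf r_k=\mathbf H_k\mathbf x+\mathbf n_k,\qquad
\mathbf y=\sum_{k=1}^K\mathbf G_k\mathbf t_k+\mathbf z .
\end{equation}
Here $\mathbf H_k$ is $N\times M_s$ and $\mathbf G_k$ is $M_d\times N$. All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables, drawn anew in every slot.

The transmitter has average power at most $P$ over the uplink slots, and each relay has average power at most $P_r$ over the downlink slots. The averages include the fading. Every node knows all channel matrices of the block in advance. A relay may apply any function, possibly randomized, to everything it has received. The capacity $C$ is measured in nats per slot. Unless stated otherwise, $P$ is fixed, $0<P_r\le P$ may depend on $K$, and the constants in $O(\cdot)$ depend only on $M_s,M_d,N$ and $P$. We put
\begin{equation}
a=\alpha M_s,\qquad b=(1-\alpha)M_d,\qquad Q=\frac{K^2P_r}{1+KP_r}.
\end{equation}
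With $\mathcal S$ denoting the channel matrices, the cut-set bound is
\begin{equation}
C_{cs}=\sup\min_{\mathcal A\subseteq\{1,\dots,K\}}
\big\{\alpha I(\mathbf x;\mathbf r_{\mathcal A}|\mathcal S)
+(1-\alpha)I(\mathbf t_{\mathcal A^c};\mathbf y|\mathbf t_{\mathcal A},\mathcal S)\big\},
\end{equation}
where the supremum is over input laws that meet the power constraints.

\section{Proposed Method}

\subsection{Matched Filtering Across Slots}

Group $M_d$ uplink slots and $M_s$ downlink slots into a unit. A unit has $d=M_sM_d$ dimensions at each end, and a block contains $n\min\{a,b\}/d-O(1)$ disjoint units. In this subsection, $\mathbf H_k$ and $\mathbf G_k$ denote the block diagonal channel matrices of one unit. The transmitter sends $\mathbf x\sim\mathcal{CN}(\mathbf 0,\frac P{M_s}\mathbf I_d)$, and relay $k$ sends $\mathbf t_k=\omega\mathbf B_k\mathbf A_k\mathbf r_k$, where
\begin{equation}
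\mathbf A_k=\frac{\mathbf H_k^H}{1+\|\mathbf H_k\|^2},\qquad
\mathbf B_k=\frac{\mathbf G_k^H}{1+\|\mathbf G_k\|^2},\qquad
\omega^2=\frac{P_r}{d(1+P)} .
\end{equation}
The matrices $\mathbf A_k$, $\mathbf B_k$, $\mathbf A_k\mathbf H_k$ and $\mathbf G_k\mathbf B_k$ have operator norm at most one, so the relay power constraint holds.

The end-to-end channel matrix is $\omega\mathbf T$ with $\mathbf T=\sum_k\mathbf G_k\mathbf B_k\mathbf A_k\mathbf H_k$, and the noise covariance is at most $(1+\omega^2K)\mathbf I$. The terms of $\mathbf T$ are i.i.d.\ and bounded. By unitary invariance and the symmetry among slots, their mean is $\mu\mathbf I$ for a constant $\mu>0$. By Chebyshev's inequality, all singular values of $\mathbf T$ are at least $K\mu/2$ with probability $1-O(1/K)$. Since $Q\le K$, coding across units achieves
\begin{equation}\label{eq:ach}
R_{AF}\ge\min\{a,b\}\log(1+Q)-O(1).
\end{equation}

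\subsection{A Note on CSI Assumption}

The scheme needs no channel knowledge at the transmitter. Each relay uses only its own channels, and the receiver uses only the end-to-end channel and noise covariance. The power constraints hold for every channel realization. The converse allows full channel knowledge and power control, so (\ref{eq:main}) holds under every assumption between these two.

\section{Asymptotic Analysis}

The converse is proved for a real one-shot model, into which a whole code block is later placed. Let $X$ be any random vector with finite second moment, and let
\begin{equation}\label{eq:model}
Y_k=H_kX+Z_k,\qquad Y=\sum_{k=1}^KU_k+Z .
\end{equation}
The matrices $H_k$ are fixed and the noises are independent standard Gaussian vectors. Each $U_k\in\mathbb R^m$ is generated from $Y_k$ by an arbitrary Markov kernel, independently across $k$. Fix $\Omega\succcurlyeq H_k^TH_k$ for all $k$, and define
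\begin{equation}
S=\sum_k\E[U_kU_k^T],\qquad
\mathcal I(\gamma)=I\big(X;(\gamma\Omega)^{1/2}X+Z'\big),
\end{equation}
where $Z'$ is standard Gaussian and $S$ is assumed finite. Until Theorem \ref{thm:oneshot}, the $U_k$ are bounded and $O(\cdot)$ hides absolute constants.

The argument runs as follows. Lemmas \ref{lem:con} and \ref{lem:clt} are general tools. We then measure the relay outputs with increasing accuracy, and record the covariance that the measurements leave unexplained. Lemma \ref{lem:budget} bounds the information in the measurements. Lemma \ref{lem:stable} finds, at every scale of accuracy, a point where the unexplained covariance is stable and nearly independent of $X$. Lemma \ref{lem:noise} bounds $h(Y|X)$ from below by a function of these covariances. Lemma \ref{lem:signal} bounds the entropy of $Y$, given some cheap side information, from above by the same function. The function cancels in Theorem \ref{thm:oneshot}.

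\subsection{Preliminaries}

We use two standard facts. First, let $\xi$ be a bounded vector, let $W(s)=s\xi+B(s)$ with $B$ an independent Brownian motion, and let $\Gamma(s)=\Cov(\xi|W[0,s])$. Then \cite{gsv,eldan,elalaoui}
\begin{equation}\label{eq:immse}
I(\xi;W[0,T])=\frac12\int_0^T\E\Tr\Gamma(s)\,ds,\qquad
\frac{d}{ds}\E\Tr\Gamma(s)=-\E\|\Gamma(s)\|^2 .
\end{equation}
The endpoint $W(T)$ is a sufficient statistic for the path.

Second, for positive definite matrices let $D(A\|B)=\Tr(A\log A-A\log B-A+B)$. This function is jointly convex \cite{lindblad}, so it does not increase when $A$ and $B$ are replaced by their diagonals in an eigenbasis of $A-B$. The scalar inequality $x\log\frac xy-x+y\ge\frac{(x-y)^2}{2(x+y)}$ and Cauchy--Schwarz then give Pinsker's inequality for random matrices:
\begin{equation}\label{eq:pinsker}
\Big(\sum_k\E\|A_k-B_k\|_1\Big)^2\le2\sum_k\E\Tr(A_k+B_k)\cdot\sum_k\E D(A_k\|B_k).
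\end{equation}

Let $1/\varepsilon\ge2$ be an integer. An \emph{$\varepsilon$-probe} $V$ consists of $(\Omega/\varepsilon)^{1/2}X+Z'$ and some auxiliary Gaussian vectors, all noises being new. We can write $H_k=E_k\Omega^{1/2}$ with $E_k$ a contraction. Multiplying the probe by $\sqrt\varepsilon E_k$ and adding auxiliary noise of covariance $\varepsilon(I-E_kE_k^T)$ shows that $V$ determines, for each $k$, a vector
\begin{equation}
\tilde Y_k=H_kX+\sqrt\varepsilon\,\tilde Z_k
\end{equation}
with $\tilde Z_k$ standard Gaussian. Let $\Xi$ be a bounded vector or matrix generated from $Y_k$ by a kernel. Its \emph{simulation} $\hat\Xi$ is the mean, given $\tilde Y_k$, of the output of this kernel when the input is $\tilde Y_k$ plus new Gaussian noise of variance $1-\varepsilon$. Thus $\hat\Xi$ is a function of $V$, and $\E[\hat\Xi|X]=\bar\Xi:=\E[\Xi|X]$.

\begin{lemma}\label{lem:con}
Let $W$ be generated from $Y_k$ by a kernel with a positive density.
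\begin{enumerate}
\item[(i)] If $\Xi$ is a vector, then $\Cov(\hat\Xi|X)\preccurlyeq\varepsilon\Cov(\Xi|X)$.
\item[(ii)] If $\Xi$ is a uniformly positive definite matrix, then $\E D(\hat\Xi\|\bar\Xi)\le\varepsilon\,\E D(\Xi\|\bar\Xi)$.
\item[(iii)] If $Z_k=\sqrt\varepsilon Z_k'+\sqrt{1-\varepsilon}Z_k''$ with independent standard Gaussian parts, then $I(Z_k';W|X)\le\varepsilon I(Y_k;W|X)$.
\item[(iv)] $I(X;W|V)\le2\varepsilon I(Y_k;W|X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_r$ be independent bounded vectors in $\mathbb R^m$, and let $\Gamma_k(s)$ be the posterior covariance of $\xi_k$ as in (\ref{eq:immse}). Let $Z_F\sim\mathcal N(0,F)$ be independent of them, with $F\succcurlyeq I/\lambda$. For $0<t\le\frac12$,
\begin{equation}
h\Big(\sum_k\xi_k+Z_F\Big)\ge\frac12\log\Big|2\pi e\Big(F+\sum_k\Gamma_k(0)\Big)\Big|
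-tm-\frac2t\sum_k\int_0^\lambda\E\|\Gamma_k(s)-\Gamma_k(0)\|_1ds .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\subsection{Measuring the Relay Outputs}

Fix an integer $L\ge\max\{2,\ \log_2K,\ \frac1m\log|I+S|\}$. Put $\ell=\lceil\log_2K\rceil\le L$ and, for $1\le i\le\ell$,
\begin{equation}
\rho=L^{-7},\qquad\varepsilon=\rho^2,\qquad q_i=2^{-i},\qquad\lambda_i=L2^i,\qquad T_i=L^7\lambda_i .
\end{equation}
Split $Z_k=\sqrt\rho Z_k'+\sqrt{1-\rho}Z_k''$ into independent parts, and let $Y_k^+=H_kX+\sqrt\rho Z_k'$. Then $X\to Y_k^+\to Y_k\to U_k$ is a Markov chain.

There are $\ell$ \emph{scales}, each made of $L^5$ consecutive \emph{rounds}, for a total of $J\le L^6$ rounds. Round $j$ draws a new $\varepsilon$-probe $V_j$ and takes a measurement $W_{k,j}$ of each $U_k$. Write $V^j$ and $W_k^j$ for the histories, which are empty for $j=0$. Define
\begin{equation}
\Sigma_j=\sum_k\E\big[\Cov(U_k|W_k^j,V^j)\,\big|\,V^j\big],\qquad
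\Theta_j=(I+\Sigma_j)^{-1/2}.
\end{equation}
If round $j$ belongs to scale $i$, its measurements are the paths
\begin{equation}
W_{k,j}(s)=s\,\Theta_{j-1}U_k+B_{k,j}(s),\qquad0\le s\le T_i,
\end{equation}
with independent Brownian motions $B_{k,j}$.

Two properties of this construction are used throughout. Given $(X,V^J)$, the variables attached to different relays are independent. Also, the kernel from $Y_k$ to $W_k^j$ depends only on $V^{j-1}$, so the probes $V_j,\dots,V_J$ are independent of $(Y_k^+,Y_k,U_k,W_k^j)$ given $(X,V^{j-1})$.

\begin{lemma}\label{lem:budget}
If round $j$ belongs to scale $i$, then
\begin{equation}
\sum_kI(X;W_k^j|V^j)\le2\varepsilon L^5T_im,\qquad
\sum_kI(Y_k^+;W_k^j|X,V^j)\le\rho L^5T_im .
\end{equation}
\end{lemma}
\begin{proof}
Consider a round $j'\le j$ of scale $i'$. By (\ref{eq:immse}), and because conditioning reduces the mean square error,
\[
\sum_kI(Y_k;W_{k,j'}|W_k^{j'-1},X,V^{j-1})
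\le\frac{T_{i'}}2\E\Tr(\Theta_{j'-1}\Sigma_{j'-1}\Theta_{j'-1})\le\frac{T_{i'}m}2 .
\]
Summing over $j'$ gives $\sum_kI(Y_k;W_k^j|X,V^{j-1})\le L^5T_im$. Now condition on $V^{j-1}$ and apply Lemma \ref{lem:con} to the endpoints of the paths in $W_k^j$. Part (iv) with the probe $V_j$ gives the first bound. Part (iii) with $\rho$ in place of $\varepsilon$ gives the second.
\end{proof}

For a round $j$ of scale $i$, we drop the index $i$ from $q,\lambda,T$, and write $\Theta=\Theta_{j-1}$ and $\tilde\Sigma=\Theta\Sigma_{j-1}\Theta\preccurlyeq I$. Define
\begin{gather}
\Gamma_k(s)=\Cov\big(\Theta U_k\,\big|\,Y_k^+,W_k^{j-1},W_{k,j}[0,s],V^{j-1}\big),\\
\Gamma_X(s)=\sum_k\E[\Gamma_k(s)|X,V^{j-1}],\qquad v(s)=\sum_k\E\|\Gamma_k(s)\|^2 .
\end{gather}
The matrix $\Gamma_k(s)$ does not change if $X$ and the remaining probes are added to its conditioning. By the law of total covariance,
\begin{equation}\label{eq:total}
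\sum_k\E[\Gamma_k(s)|V^{j-1}]\preccurlyeq\tilde\Sigma .
\end{equation}

\begin{lemma}\label{lem:stable}
Every scale contains a round $j$, with a time $s\in[0,T-\lambda]$, such that
\begin{align}
v(s)&=O(m/T),\label{eq:s1}\\
\frac1\lambda\int_0^\lambda\sum_k\E\|\Gamma_k(s+u)-\Gamma_k(s)\|_1du&=O(m/L^3),\label{eq:s2}\\
\E\|\Gamma_X(s)-\tilde\Sigma\|_1&=O(m/L^2).\label{eq:s3}
\end{align}
\end{lemma}
\begin{proof}
We have $\E[\Sigma_j|V^{j-1}]\preccurlyeq\Sigma_{j-1}$ and $\Sigma_0\preccurlyeq S$. Hence $\E\log|I+\Sigma_j|$ is nonincreasing in $j$ and lies in $[0,mL]$. Every scale therefore contains a round in which this quantity drops by at most $m/L^4$. Fix such a round. It suffices to prove each estimate on average over $s$ uniform on $[0,T-\lambda]$, since Markov's inequality then gives one $s$ for all three.

By (\ref{eq:immse}) and (\ref{eq:total}), $\int_0^Tv(s)ds\le m$. This proves (\ref{eq:s1}).

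Put $\Xi_k(s)=\Gamma_k(s)+I/K$ and $\Psi(s)=\sum_k\E\Tr[\Xi_k(s)\log\Xi_k(s)]$. We have $\sum_k\E\Tr\Xi_k(s)\le2m$ and $-LI\preccurlyeq\log\Xi_k(s)\preccurlyeq\Gamma_k(s)$. Therefore
\begin{equation}\label{eq:psi}
-2mL\le\Psi(s)\le v(s)+m .
\end{equation}

\emph{Proof of (\ref{eq:s2}).} Fix $u\le\lambda$. Let $\Delta_k$ be $\Gamma_k(s)$ minus the mean of $\Gamma_k(s+u)$ given the variables that define $\Gamma_k(s)$. Then $0\preccurlyeq\Delta_k\preccurlyeq\Gamma_k(s)$, and
\begin{align*}
\sum_k\E D\big(\Xi_k(s+u)\|\Xi_k(s)\big)
&=\Psi(s+u)-\Psi(s)+\sum_k\E\Tr\big[\Delta_k(\log\Xi_k(s)+I)\big]\\
&\stackrel{(a)}{\le}\Psi(s+u)-\Psi(s)+v(s)+\int_s^{s+u}v .
\end{align*}
Here, $(a)$ uses $\Tr[\Delta_k\log\Xi_k(s)]\le\Tr[\Delta_k\Gamma_k(s)]\le\|\Gamma_k(s)\|^2$ and (\ref{eq:immse}). Integrate over $s\in[0,T-\lambda]$. The $\Psi$ terms cancel except on two intervals of length $u$, so (\ref{eq:psi}) bounds the integral by $O(\lambda mL)$. The average over $s$ is thus $O(m/L^6)$, and (\ref{eq:pinsker}) gives (\ref{eq:s2}).

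\emph{Proof of (\ref{eq:s3}).} Define
\[
\Sigma'(s)=\sum_k\E\big[\Cov(\Theta U_k|W_k^{j-1},W_{k,j}[0,s],V^j)\,\big|\,V^j\big],
\]
so that $\Sigma'(T)=\Theta\Sigma_j\Theta$. We bound the four steps in the chain
\[
\Gamma_X(s)\ \to\ \E[\Gamma_X(s)|V^j]\ \to\ \Sigma'(s)\ \to\ \Sigma'(T)\ \to\ \tilde\Sigma .
\]

For the first step, condition on $V^{j-1}$. The matrix $\Xi_k(s)$ is generated from $Y_k^+$ by a kernel that does not involve $X$. The vectors $Y_k^+/\sqrt\rho$ and $\tilde Y_k/\sqrt\rho$, the latter taken from $V_j$, have noise variances $1$ and $\rho$. Lemma \ref{lem:con}(ii), with $\rho$ in place of $\varepsilon$, gives functions $\hat\Xi_k$ of $V^j$ such that
\[
\sum_k\E D(\hat\Xi_k\|\bar\Xi_k)
\le\rho\Big(\Psi(s)-\sum_k\E\Tr[\bar\Xi_k\log\bar\Xi_k]\Big)
\le\rho\,(v(s)+m+2mL),
\]
where $\bar\Xi_k=\E[\Xi_k(s)|X,V^{j-1}]\succcurlyeq I/K$. Note that $\sum_k\bar\Xi_k=\Gamma_X(s)+I$. By (\ref{eq:pinsker}), $\Gamma_X(s)$ is on average within $O(m/L^3)$ of a function of $V^j$ in trace norm. By Jensen's inequality, it is within twice that distance of $\E[\Gamma_X(s)|V^j]$.

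For the second step, $\E[\Gamma_X(s)|V^j]=\sum_k\E[\Gamma_k(s)|V^j]\preccurlyeq\Sigma'(s)$. The trace norm of the difference is therefore its trace, and
\begin{align*}
\int_0^T\E\Tr\big(\Sigma'(s)-\Gamma_X(s)\big)ds
&\stackrel{(a)}{=}2\sum_kI(X,Y_k^+;W_{k,j}|W_k^{j-1},V^j)\\
&\stackrel{(b)}{\le}2(2\varepsilon+\rho)L^5Tm\le\frac{6Tm}{L^2}.
\end{align*}
Here, $(a)$ is (\ref{eq:immse}) applied with and without $(X,Y_k^+)$ in the conditioning, and $(b)$ follows from the chain rule and Lemma \ref{lem:budget}.

For the fourth step, let $A=\Theta(I+\Sigma_j)\Theta$, so that $A-I=\Sigma'(T)-\tilde\Sigma$. Since $\E\Tr A\le m$, the choice of the round gives $\E D(I\|A)\le-\E\log|A|\le m/L^4$. By (\ref{eq:pinsker}), $\E\|\Sigma'(T)-\tilde\Sigma\|_1\le2m/L^2$.

For the third step, $\Sigma'(s)\succcurlyeq\Sigma'(T)$ and $\E\Tr\Sigma'(s)\le\E\Tr\tilde\Sigma$. Hence $\E\|\Sigma'(s)-\Sigma'(T)\|_1\le\E\Tr(\tilde\Sigma-\Sigma'(T))\le2m/L^2$.
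\end{proof}

\subsection{Two Entropy Bounds}

For each scale $i$, fix a round $j_i$ and a time $s_i$ as in Lemma \ref{lem:stable}. Define
\begin{equation}
\psi(x)=\log\frac{1+2x}{1+x},\qquad
\mathcal N=\frac12\sum_{i=1}^\ell\E\Tr\psi(q_i\Sigma_{j_i-1}).
\end{equation}
On $[0,\infty)$, the function $\psi$ is increasing and concave, with $\psi'\le1$.

\begin{lemma}\label{lem:noise}
$h(Y|X)-h(Z)\ge\mathcal N-O(m)$.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_K$ be independent and uniform on $[0,1]$, and put $Y(q)=Z+\sum_{\theta_k\le q}U_k$. Let $\mathcal E_i$ consist of $X$, $V^J$, all $\theta_k$, all $Y_k^+$, and all measurements up to time $s_i$ of round $j_i$. The $U_k$ are independent given $\mathcal E_i$. Since $\mathcal E_i$ increases with $i$, $2q_1=1$ and $2q_{i+1}=q_i$, we have
\[
h(Y|X)-h(Z)\ge\sum_{i=1}^\ell\eta_i,\qquad
\eta_i=h(Y(2q_i)|\mathcal E_i)-h(Y(q_i)|\mathcal E_i).
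\]
Fix $i$ and drop it from the notation. We have $\eta=I(Y(2q)-Y(q);Y(2q)|\mathcal E)$. Let $Z^*\sim\mathcal N(0,I/\lambda)$ be new noise. By data processing,
\[
\eta\ge h(\Theta Y(2q)+Z^*|\mathcal E)-h(\Theta Y(q)+Z^*|\mathcal E).
\]
In both terms the Gaussian noise has covariance $F=\Theta^2+I/\lambda$. The Gaussian upper bound on entropy, Jensen's inequality and (\ref{eq:total}) give
\[
h(\Theta Y(q)+Z^*|\mathcal E)\le\tfrac12\E\log|2\pi e(F+q\tilde\Sigma)| .
\]
For the other term, apply Lemma \ref{lem:clt} conditionally on $\mathcal E$, with $t=1/L$. By (\ref{eq:s2}) and $q\lambda=L$, its error terms have mean at most $m/L+2L\cdot2q\lambda\cdot O(m/L^3)=O(m/L)$. Thus
\[
h(\Theta Y(2q)+Z^*|\mathcal E)\ge\tfrac12\E\log\Big|2\pi e\Big(F+\sum_{\theta_k\le2q}\Gamma_k(s)\Big)\Big|-O(m/L).
\]
Given $(X,V^{j-1})$, the last sum has independent terms and mean $2q\Gamma_X(s)$. By (\ref{eq:s1}) and (\ref{eq:s3}),
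\[
\lambda\,\E\Big\|\sum_{\theta_k\le2q}\Gamma_k(s)-2q\tilde\Sigma\Big\|_1
\le\lambda\sqrt{2qm\,v(s)}+2q\lambda\,O(m/L^2)=O(m/L).
\]
On positive semidefinite matrices, $A\mapsto\log|F+A|$ is $\lambda$-Lipschitz in trace norm. Hence
\[
\eta\ge\tfrac12\E\big[\log|F+2q\tilde\Sigma|-\log|F+q\tilde\Sigma|\big]-O(m/L).
\]
Multiply both matrices by $\Theta^{-1}$ on each side, and write $\Sigma=\Sigma_{j-1}$. The first becomes at least $I+2q\Sigma$. The second becomes $I+(I+\Sigma)/\lambda+q\Sigma\preccurlyeq(1+1/L)(I+q\Sigma)$. So $\eta\ge\frac12\E\Tr\psi(q\Sigma)-O(m/L)$. Summing over the $\ell\le L$ scales proves the lemma.
\end{proof}

\begin{lemma}\label{lem:signal}
There is side information $\mathcal F$, independent of $Y$ given $X$, such that
\begin{align}
I(X;\mathcal F)&\le\mathcal I(L^{20})+2m,\label{eq:cost}\\
h(Y|\mathcal F)-h(Z)&\le\mathcal N+\tfrac12\log|KI+S|+\tfrac m2\log L+O(m).\label{eq:upper}
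\end{align}
\end{lemma}
\begin{proof}
Select each pair $(i,k)$ independently with probability $q_i$. For each selected pair, draw a copy of $W_k^{j_i-1}$ from its law given $(X,V^J)$, independently of everything else. Let $\mathcal F$ consist of $V^J$, the selection and the copies. The probes carry information $\mathcal I(J/\varepsilon)\le\mathcal I(L^{20})$ about $X$. The copies are independent given $(X,V^J)$, so they add at most
\[
\sum_iq_i\sum_kI(X;W_k^{j_i-1}|V^J)
\le\sum_iq_i\sum_kI(X;W_k^{j_i}|V^{j_i})
\le\sum_i\frac{2m}L\le2m,
\]
by Lemma \ref{lem:budget}. This proves (\ref{eq:cost}).

Fix a scale $i$, and write $j=j_i$ and $q=q_i$. Decompose $U_k=e_k+R_k$, where $e_k=\E[U_k|W_k^{j-1},V^{j-1}]$. Let $e_k'$ be the same function evaluated at the copy. Let $\hat R_k$ be the simulation of $R_k$ from the probe $V_j$, with $V^{j-1}$ held fixed. The predictor
\[
\hat Y=\frac1q\sum_{k:\,(i,k)\text{ selected}}e_k'+\sum_k\hat R_k
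\]
is a function of $\mathcal F$. Given $(X,V^{j-1})$, the vector $Y$ and these two sums are independent, and $Y-\hat Y$ has mean zero.

Put $S'=\sum_k\E[U_kU_k^T|V^{j-1}]$, and average the three conditional covariances over $X$. The covariance of $Y$ contributes at most $I+S'$. The first sum has independent terms and contributes at most $S'/q$. The second sum contributes at most $K\varepsilon\Sigma_{j-1}$, by Cauchy--Schwarz and Lemma \ref{lem:con}(i). Hence $\Phi=\Cov(Y|\mathcal F)$ satisfies
\begin{equation}\label{eq:phi}
\E[\Phi|V^{j-1}]\preccurlyeq I+\frac2qS'+K\Sigma_{j-1}.
\end{equation}

Let $\Lambda=KI+S$ and $\Pi=\Lambda^{-1/2}\Phi\Lambda^{-1/2}/L$. By (\ref{eq:phi}), $\E[q\Pi|V^{j-1}]\preccurlyeq A_1+A_2$, where
\[
A_1=\tfrac2L\Lambda^{-1/2}(I+S')\Lambda^{-1/2},\qquad
A_2=qK\Lambda^{-1/2}\Sigma_{j-1}\Lambda^{-1/2}.
\]
Therefore
\begin{equation}\label{eq:scale}
\E\Tr\psi(q\Pi)\stackrel{(a)}{\le}\E\Tr\psi(A_1+A_2)
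\stackrel{(b)}{\le}\E\Tr A_1+\E\Tr\psi(A_2)
\stackrel{(c)}{\le}\frac{2m}L+\E\Tr\psi(q\Sigma_{j-1}).
\end{equation}
Here, $(a)$ holds because $\Tr\psi$ is concave and increasing. Step $(b)$ holds because $\psi'\le1$ and adding $A_1$ can only raise the ordered eigenvalues. Step $(c)$ uses $\E S'=S$ and the fact that $\sqrt K\Lambda^{-1/2}$ is a contraction.

The matrix $\Pi$ is the same for all scales, and $\sum_{i=1}^\ell\psi(q_ix)=\log(1+x)-\log(1+q_\ell x)$. Also $q_\ell\le1/K$ and $\E\Phi\preccurlyeq I+KS\preccurlyeq K\Lambda$, so $\E\log|I+q_\ell\Pi|\le q_\ell\E\Tr\Pi\le m$. Summing (\ref{eq:scale}) over the scales gives $\E\log|I+\Pi|\le2\mathcal N+3m$. Finally,
\[
h(Y|\mathcal F)-h(Z)\le\tfrac12\E\log|\Phi|\le\tfrac12\log|\Lambda|+\tfrac m2\log L+\tfrac12\E\log|I+\Pi|,
\]
which proves (\ref{eq:upper}).
\end{proof}

\subsection{The Main Results}

\begin{thm}\label{thm:oneshot}
There is an absolute constant $c$ such that the following holds in the model (\ref{eq:model}). For every integer $L\ge\max\{2,\log_2K,\frac1m\log|I+S|\}$,
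\begin{equation}\label{eq:t1}
I(X;Y)\le\mathcal I(L^{20})+\tfrac12\log|KI+S|+\tfrac m2\log L+cm .
\end{equation}
Moreover, for every integer $1/\varepsilon\ge2$,
\begin{equation}\label{eq:t2}
I(X;Y)\le\mathcal I(1/\varepsilon)+\tfrac12\log|I+(1+\varepsilon K)S| .
\end{equation}
\end{thm}
\begin{proof}
Setting $U_k$ to zero outside a large ball can only decrease $S$, and mutual information is lower semicontinuous under weak convergence. We may therefore assume that the $U_k$ are bounded.

For any $\mathcal F$ that is independent of $Y$ given $X$,
\[
I(X;Y)\le I(X;\mathcal F)+h(Y|\mathcal F)-h(Y|X).
\]
Lemmas \ref{lem:noise} and \ref{lem:signal} now give (\ref{eq:t1}), since $\mathcal N$ cancels.

For (\ref{eq:t2}), let $\mathcal F$ be a single $\varepsilon$-probe and predict $Y$ by $\sum_k\hat U_k$. By Lemma \ref{lem:con}(i) and Cauchy--Schwarz, the error has second moment at most $I+S+\varepsilon KS$. Use the Gaussian upper bound on $h(Y|\mathcal F)$ together with $h(Y|X)\ge h(Z)$.
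\end{proof}

The next theorem needs neither Rayleigh fading nor any restriction on the powers.

\begin{thm}\label{thm:net}
Let the channel matrices have any joint law, independent of the message and the noises. Suppose that $\E\max_k\|\mathbf H_k\|^2\le g$ and $\E\max_k\|\mathbf G_k\|^2\le f$ in every slot. Put $\Upsilon=K(1+P_r)(1+f)$. Then, with an absolute constant $c'$,
\begin{equation}\label{eq:n1}
C\le a\log\big((1+P)(1+g)\big)+b\log\Upsilon+c'(M_s+M_d)\log\log\Upsilon .
\end{equation}
Moreover, for every integer $1/\varepsilon\ge2$,
\begin{equation}\label{eq:n2}
C\le a\log\frac{(1+P)(1+g)}\varepsilon+b\log\Big((1+f)\big(1+(1+\varepsilon K)KP_r\big)\Big).
\end{equation}
\end{thm}
\begin{proof}
Take a reliable sequence of codes of rate $R$, and let $\mathcal S$ be all channel matrices of the block. Let $X$, $U_k$ and $Y$ list the real and imaginary parts of $\mathbf x$, $\mathbf G_k\mathbf t_k$ and $\mathbf y$ over the block, multiplied by $\sqrt2$. Fano's inequality gives $nR\le I(X;Y|\mathcal S)+o(n)$. Given $\mathcal S$, the code is an instance of (\ref{eq:model}) with $m=2M_dn_2$.

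In slot $\tau$, let $g_\tau=\max_k\|\mathbf H_k\|^2$ and $f_\tau=\max_k\|\mathbf G_k\|^2$. Let $p_\tau=\E[\|\mathbf x\|^2|\mathcal S]$ and $w_\tau=\frac1K\sum_k\E[\|\mathbf t_k\|^2|\mathcal S]$. Take $\Omega$ block diagonal with blocks $g_\tau I$. The diagonal block of $S$ for slot $\tau$ has trace at most $2Kf_\tau w_\tau$. Hadamard's inequality and the inequality of the means give, for $\gamma,\beta_1,\beta_2>0$,
\[
\mathcal I(\gamma)\le M_s\sum_\tau\log(1+\gamma g_\tau p_\tau),\qquad
\tfrac12\log|\beta_1I+\beta_2S|\le M_d\sum_\tau\log(\beta_1+\beta_2Kf_\tau w_\tau).
\]
Separate the factors by $\log(1+xy)\le\log(1+x)+\log(1+y)$, and by $\log(1+\gamma x)\le\log\gamma+\log(1+x)$ for $\gamma\ge1$. Then apply Jensen's inequality over $\tau$ and $\mathcal S$. In this way (\ref{eq:t2}) gives (\ref{eq:n2}).

For (\ref{eq:n1}), use (\ref{eq:t1}) with the smallest admissible $L$, which depends on $\mathcal S$. The same estimates give $\E L\le3+\log_2K+\log\Upsilon\le6\log\Upsilon$. Hence $\E\log L\le\log(6\log\Upsilon)$, and (\ref{eq:n1}) follows.
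\end{proof}

\begin{thm}\label{thm:main}
For the Rayleigh fading network of Section II, uniformly in $\alpha\in(0,1)$ and $P_r\in(0,P]$,
\begin{equation}
C=\min\{\alpha M_s,(1-\alpha)M_d\}\log\Big(1+\frac{K^2P_r}{1+KP_r}\Big)+O(\log\log K).
\end{equation}
\end{thm}
\begin{proof}
The lower bound is (\ref{eq:ach}). For the upper bound, Theorem \ref{thm:net} applies with $f,g=O(\log K)$, because the squared channel norms have exponential tails.

Suppose that $KP_r>1$, so that $Q\ge K/2$. If $a>b$, then (\ref{eq:n1}) gives $C\le b\log K+O(\log\log K)$. If $a\le b$, the uplink cut gives $C\le a\log K+O(1)$; see Appendix C.

Suppose that $KP_r\le1$, so that $Q\ge K^2P_r/2$. Use (\ref{eq:n2}) with $\varepsilon=\frac12$ if $a>b$, and with $1/\varepsilon=\lceil K^2P_r\rceil+1$ if $a\le b$. In both cases $C\le\min\{a,b\}\log(2+K^2P_r)+O(\log\log K)$.
\end{proof}

\begin{corr}\label{cor:gap}
For $P_r=P$,
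\begin{equation}
C=\min\{a,b\}\log K+O(\log\log K),\qquad C_{cs}=\min\{a,2b\}\log K+O(1).
\end{equation}
In particular, $C_{cs}/C\to2$ whenever $a\ge2b$.
\end{corr}
\begin{proof}
The first formula is Theorem \ref{thm:main}. The second is proved in Appendix C.
\end{proof}

For example, with $M_s=4$, $M_d=2$ and equal phases, the cut-set bound grows as $2\log K$ and the capacity as $\log K$.

\begin{corr}
For $P_r=P$ and an optimized time split,
\begin{equation}
\sup_\alpha C=\frac{M_sM_d}{M_s+M_d}\log K+O(\log\log K),\qquad
\sup_\alpha C_{cs}=\frac{2M_sM_d}{M_s+2M_d}\log K+O(1).
\end{equation}
\end{corr}
\begin{proof}
The error terms in Corollary \ref{cor:gap} are uniform in $\alpha$. The coefficients are maximized at $a=b$ and at $a=2b$, respectively.
\end{proof}

\textit{Remark.} Theorem \ref{thm:net} also covers constant channels with unequal bandwidths, as in \cite{kochman,rezaei}. At fixed link gains and powers, no scheme achieves more than $\log K+O(\log\log K)$ per complex dimension of the second hop.

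\section{Conclusion}

The capacity of the parallel MIMO relay network was determined to within $O(\log\log K)$, for all antenna numbers, all time splits and all relay powers up to the fixed transmitter power. AF with local channel knowledge attains it. When the second hop has fewer dimensions than the first and the powers are fixed, the cut-set bound has the wrong leading coefficient: each receive dimension carries $\log K$ nats, not $2\log K$. Two questions are left open. The first is whether the $\log\log K$ term can be replaced by a constant. The second is the capacity when the powers grow polynomially in $K$. Theorem \ref{thm:net} remains valid there, but we do not claim that it is tight.

\section*{Appendix A}
\subsection*{Proof of Lemma \ref{lem:con}}

Condition on $X=x$. Put $r=1/\varepsilon$ and write $Z_k=\sqrt\varepsilon(A_1+\dots+A_r)$ with independent standard Gaussian $A_l$. Each $\E[\Xi|A_l]$ has the law of $\hat\Xi$.

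(i) The vectors $\E[\Xi|A_l]-\bar\Xi$ are independent, and each is uncorrelated with the difference between $\Xi$ and their sum. Hence $\Cov(\Xi)\succcurlyeq r\Cov(\hat\Xi)$.

(ii) Let $\Xi_l=\E[\Xi|A_1,\dots,A_l]$. Since $\Xi_l$ is a martingale, the terms telescope:
\[
\E D(\Xi\|\bar\Xi)=\E D(\Xi\|\Xi_r)+\sum_{l=1}^r\E D(\Xi_l\|\Xi_{l-1}).
\]
Conditioning on $A_l$ and using joint convexity gives $\E D(\Xi_l\|\Xi_{l-1})\ge\E D(\E[\Xi|A_l]\,\|\,\bar\Xi)=\E D(\hat\Xi\|\bar\Xi)$.

(iii) By independence, $rI(A_1;W)=\sum_lI(A_l;W)\le I(A_1,\dots,A_r;W)=I(Y_k;W)$.

(iv) Borell's reverse hypercontractive inequality \cite{borell} states that, for a positive function $\phi$ and independent standard Gaussian vectors $A$ and $A'$,
\[
\E_A\log\E_{A'}\phi\big(\sqrt\varepsilon A+\sqrt{1-\varepsilon}A'\big)\ge\frac1{1-\varepsilon}\log\E\phi(A)^{1-\varepsilon}.
\]
Let $p(w|y)$ be the density of the kernel, and let $p_x(w)$ be the density of $W$ given $X=x$. Let $\hat p(w|\tilde y)=\E\,p(w|\tilde y+\sqrt{1-\varepsilon}A')$, which does not depend on $x$. Fix $w$ and take $\phi(z)=p(w|H_kx+z)$. Bayes' rule and Jensen's inequality give
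\[
\log\E\phi(Z_k)^{1-\varepsilon}=\log p_x(w)+\log\E[\phi(Z_k)^{-\varepsilon}|W=w]
\ge\log p_x(w)-\varepsilon\,\E[\log\phi(Z_k)|W=w].
\]
Combining the two displays,
\[
\E\log\frac{p_x(w)}{\hat p(w|\tilde Y_k)}\le\frac\varepsilon{1-\varepsilon}\,\E\Big[\log\frac{p(w|Y_k)}{p_x(w)}\Big|W=w\Big].
\]
Average over $w$ and $x$. The right side becomes $\frac\varepsilon{1-\varepsilon}I(Y_k;W|X)$. The left side is at least $I(X;W|V)$, because $W$ is independent of $V$ given $X$ and $\hat p(\cdot|\tilde Y_k)$ is a density determined by $V$. \hfill$\blacksquare$

\section*{Appendix B}
\subsection*{Proof of Lemma \ref{lem:clt}}

By translation and scaling, assume that the $\xi_k$ are centered and that $\lambda=1$. Let $\zeta_k\sim\mathcal N(0,\Gamma_k(0))$ be independent. Put $Y_\xi=\sum_k\xi_k+Z_F$ and $Y_\zeta=\sum_k\zeta_k+Z_F$, and let $\delta_k=\int_0^1\E\|\Gamma_k(s)-\Gamma_k(0)\|_1ds$.

\emph{One summand.} Let $\phi$ have a $(1/t)$-Lipschitz gradient, and drop the index $k$. Let $W(s)=s\xi+B(s)$, and let $\hat\xi(s)$ be the posterior mean. The innovation $\tilde B(s)=W(s)-\int_0^s\hat\xi$ is a Brownian motion, and $d\hat\xi=\Gamma\,d\tilde B$ \cite{eldan,elalaoui}. The process $M(s)=W(s)+(1-s)\hat\xi(s)$ therefore satisfies
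\[
M(0)=0,\qquad M(1)=\xi+B(1),\qquad dM=(I+(1-s)\Gamma(s))\,d\tilde B .
\]
Let $\phi_s$ be the convolution of $\phi$ with $\mathcal N\big(0,(1-s)I+(1-s)^2\Gamma(0)\big)$. Its Hessian has operator norm at most $1/t$. It\^o's formula for $\phi_s(M(s))$ gives
\begin{multline*}
\E\phi(\xi+B(1))-\E\phi(\zeta+B(1))\\
=\frac12\int_0^1\E\Tr\Big[\nabla^2\phi_s(M(s))\Big(2(1-s)(\Gamma(s)-\Gamma(0))+(1-s)^2\Gamma(s)^2\Big)\Big]ds .
\end{multline*}
By (\ref{eq:immse}) and integration by parts,
\[
\frac12\int_0^1(1-s)^2\E\|\Gamma(s)\|^2ds=\int_0^1(1-s)\E\Tr(\Gamma(0)-\Gamma(s))\,ds\le\delta .
\]
Hence $|\E\phi(\xi+B(1))-\E\phi(\zeta+B(1))|\le2\delta/t$.

\emph{All summands.} Since $F\succcurlyeq I$, the noise $Z_F$ is the sum of a standard Gaussian vector and an independent remainder. Replace the $\xi_k$ by the $\zeta_k$ one at a time. At each step, condition on the other summands and on the remainder, and use the standard Gaussian part as $B(1)$. This gives
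\begin{equation}\label{eq:lind}
|\E\phi(Y_\xi)-\E\phi(Y_\zeta)|\le\frac2t\sum_k\delta_k .
\end{equation}

\emph{Entropy.} Let $e^{-u}$ be the density of $Y_\xi$. It is a convolution with the standard Gaussian density. Therefore $u(y)-\|y\|^2/2$ is concave. Also $\nabla u(Y_\xi)$ is the conditional mean of the standard Gaussian part given $Y_\xi$, so $\E\|\nabla u(Y_\xi)\|^2\le m$. Define
\[
\phi(x)=\sup_y\Big\{u(y)-\frac{\|x-y\|^2}{2t}\Big\}.
\]
The function $\phi(x)+\|x\|^2/(2t)$ is convex, as a supremum of affine functions. The function $\phi(x)-\|x\|^2/(2(1-t))$ is concave. Indeed, it is the supremum over $y$ of a jointly concave function, since $\|y\|^2\le\|x-y\|^2/t+\|x\|^2/(1-t)$. As $t\le\frac12$, the gradient of $\phi$ is $(1/t)$-Lipschitz.

The bound $u(y)\le u(x)+\langle\nabla u(x),y-x\rangle+\|y-x\|^2/2$ gives $u\le\phi\le u+t\|\nabla u\|^2$. Consequently,
\[
h(Y_\zeta)\stackrel{(a)}{\le}\E u(Y_\zeta)\le\E\phi(Y_\zeta)
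\stackrel{(b)}{\le}\E\phi(Y_\xi)+\frac2t\sum_k\delta_k
\le h(Y_\xi)+tm+\frac2t\sum_k\delta_k .
\]
Here, $(a)$ is the nonnegativity of relative entropy and $(b)$ is (\ref{eq:lind}). \hfill$\blacksquare$

\section*{Appendix C}
\subsection*{Evaluation of the Cut-Set Bound}

We first bound the two extreme cuts, for any $P_r\le P$. The stacked channel matrix of either hop has mean squared norm $O(K)$. The total transmit power is $P$ on the uplink and at most $KP$ on the downlink. Separating gain from power as in the proof of Theorem \ref{thm:net}, the uplink cut is at most $a\log K+O(1)$ and the downlink cut is at most $2b\log K+O(1)$.

For the lower bound, let $P_r=P$. Take $\mathbf x\sim\mathcal{CN}(\mathbf 0,\frac P{M_s}\mathbf I)$ and
\[
\mathbf t_k=\sqrt{\frac P{N+1}}\,(\mathbf B_k\mathbf c+\mathbf w_k),\qquad
\mathbf B_k=\frac{\mathbf G_k^H}{1+\|\mathbf G_k\|^2},
\]
where $\mathbf c$ and the $\mathbf w_k$ are independent standard complex Gaussian vectors.

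Consider a cut with $|\mathcal A|=j$. By Chebyshev's inequality for $\sum_{k\in\mathcal A}\mathbf H_k^H\mathbf H_k$, its uplink term is at least $a\log(1+j)-O(1)$. This suffices if $j>K/2$.

If $j\le K/2$, its downlink term is at least $(1-\alpha)I(\mathbf c;\mathbf y|\mathbf t_{\mathcal A},\mathbf w_{\mathcal A^c},\mathcal S)$. Given the conditioning, $\mathbf c$ is Gaussian with covariance at least $\mathbf I/(1+j)$. With probability $1-O(1/K)$, the matrix $\sum_{k\notin\mathcal A}\mathbf G_k\mathbf B_k$ is at least a constant multiple of $K\mathbf I$. The value of the cut is therefore at least
\[
a\log(1+j)+b\log\frac{K^2}{1+j}-O(1)\ge\min\{2b,a+b\}\log K-O(1).
\]
Since $\min\{2b,a+b\}\ge\min\{a,2b\}$, we conclude that $C_{cs}=\min\{a,2b\}\log K+O(1)$. \hfill$\blacksquare$

\end{document}
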